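# Credible Growth without Capital: An Area Law for Online Platforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform that cannot subsidize its first service providers can promise to pay them later. Ekbatani and Caldentey (2026) show that such promises make outside capital worthless, provided the platform is bound by them. We determine what a platform can achieve when it is not bound. Providers see the headcount and their own pay, and the platform can break a promise by quietly replacing its holder.

The answer is an area law. Promises are credible only while the platform hires every applicant and keeps every provider. It can therefore pledge the area under its profit curve on the way up, and none of its profits at maturity. For arbitrary demand and supply curves, this bounds the value of every credible policy by an explicit linear program. Our main theorem shows that the bound is asymptotically attained in large markets, by policies that are exactly self-enforcing against all dynamic hidden deviations. When early losses form a single valley, the platform reaches the first best, overshoots its efficient size and then shrinks, or cannot launch. Capital is thus valuable, its absence can cause overexpansion, and easier recruitment can destroy a viable platform.

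## 1. Introduction

A new two-sided platform usually passes through sizes at which it loses money. With few service providers (servers) it attracts few customers, and its revenue does not cover what the servers could earn elsewhere. Somebody must carry these losses. The usual candidate is an investor. Ekbatani and Caldentey (2026), hereafter EC, show that the servers can carry them instead. If early servers are promised priority on later revenue, a platform with no capital earns exactly as much as one with unlimited capital.

This conclusion needs the promises to be kept. EC assume that the platform commits, or that servers can audit how all work is assigned. They identify credibility as a central condition for their mechanism, and they leave open what happens when a server can check only his own assignments and pay. The difficulty is easy to see. At maturity, a senior server who is still owed money costs more than a new applicant and does the same work. The platform can drop one and hire the other, and the remaining servers notice nothing.

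We resolve this question in EC's stochastic model, retaining their assumption that the number of active servers is known. The key observation is that a replacement uses up an applicant. A platform that visibly hires every applicant has none left for replacing its creditors. Growth at full speed therefore backs its promises, and we show that nothing else does.

### 1.1 Results and Contributions

1. **Only income earned during growth can be pledged.** In a credible policy, all debts to servers vanish whenever an applicant is turned away or a server leaves. This yields a linear program that bounds the platform's value in every finite market, and an explicit ceiling on its size (Theorem 1).

2. **The bound is tight.** In large markets the optimal credible value agrees with this program to first order, for essentially all continuous demand and supply curves (Theorem 2). The policies are exactly credible, although arrivals are random and private and past replacements stay hidden forever.

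3. **Lack of capital causes overexpansion or failure.** With commitment, capital has no value and the platform never exceeds its static optimal size. Both conclusions fail without commitment (Corollary 1). One of EC's own numerical instances is profitable with commitment and cannot launch without it.

4. **Fast recruitment is no remedy.** The obstruction survives in the limit of instantaneous recruitment, where we again find the exact value (Proposition 2). Faster recruitment at profitable sizes can make a launch impossible.

### 1.2 Roadmap of Analysis and Results

Section 2 reviews related work and Section 3 presents the model. Section 4 derives the upper bound, and Section 5 shows how to attain it. Section 6 compares the solution with the commitment and market-clearing benchmarks. Section 7 extends the impossibility of launching to private strategies and retained earnings. Proofs are in Appendix A.

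## 2. Literature Review

**Platform Growth.** Caillaud and Jullien (2003) and Lian and van Ryzin (2021) study how subsidies start and expand a two-sided market. EC replace subsidies with deferred pay. We take from them the growth process, the budget and participation constraints, and the effective discount factors. Their platform commits to its policy, as does the principal in the general planning problem of Zhang, Cheng and Conitzer (2022). Ours does not.

**Self-Enforcing Compensation.** An employer's temptation to shed workers who are owed deferred pay is a classical concern (Lazear 1979, MacLeod and Malcomson 1989, Menzio and Moen 2010). Michelacci and Quadrini (2009) study constrained firms that borrow from their workers. Levin (2002) contrasts enforcement by a whole workforce with enforcement by individual workers. The closest work on private monitoring is Barron and Powell (2019), where a firm distorts public decisions to support bilateral relationships, for instance by delaying hiring.

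Overexpansion has appeared for other reasons. Stole and Zwiebel (1996) obtain it from wage bargaining, and Ke, Li and Powell (2018) from the need to create promotions. In our model it arises because the flow of applicants is limited and is also the platform's means of default. We are not aware of an earlier characterization of the growth that this constraint permits.

**Methods.** Defining credibility through deviations that nobody can detect follows Akbarpour and Li (2020). The notion of pledgeable income is that of Holmström and Tirole (1997). Our construction uses reviews over blocks, an idea due to Radner (1985) and Abreu, Milgrom and Pearce (1991). Their limits concern patient players. We keep the discount rate fixed and must also handle a growing state, a cash constraint and deviations with persistent hidden effects.

## 3. Model Description

Let $S_t$ be the number of active servers, or *headcount*, with $S_0=0$. With $k$ servers the platform collects revenue at rate $Y_k\ge0$, where $Y_0=0$. In EC's notation, $Y_k=p\lambda_k$. Each server has an outside option paying $c>0$ per unit of time, and everyone is risk neutral and discounts at rate $r>0$. The surplus rate is
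$$R_k=Y_k-ck .$$
Applicants arrive at Poisson rate $m_k$ when the headcount is $k$. The market has a maximal size $N$, with $m_k>0$ for $k<N$, $m_N=0$ and $R_N<0$. A person who leaves or is turned away does not return.

The *public record* consists of the headcount path and the outcomes of public lotteries. Only the platform sees arrivals, and each server sees only his own pay.

A *policy* specifies, as a function of the public record, whether an applicant is admitted, which servers leave and when, and the pay rate $P_i(t)\ge0$ of each server $i$. An admission may be followed at the same instant by a lottery and by departures, all of which are recorded. As in EC's base model, the platform has no capital:
$$\sum_i P_i(t)\le Y_{S_t}. \tag{Budget}$$

Let $e_i$ be the departure time of server $i$. The platform's *debt* to him is the amount by which his expected future pay exceeds his outside option. Dynamic individual rationality requires that it be nonnegative:
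$$U_i(t)=\mathbb E_t\int_t^{e_i}e^{-r(s-t)}\big(P_i(s)-c\big)\,ds\ \ge\ 0. \tag{DIR}$$
The platform's value is $\mathbb E\int_0^\infty e^{-rt}\big(Y_{S_t}-\sum_iP_i(t)\big)dt$.

The platform is not bound by its policy. A server is on *spot terms* if he is paid $c$ for as long as the platform keeps him. We make two assumptions about behavior.

- **(A1)** A server who is paid less than promised leaves at once. If the public record contradicts the policy, customers and servers abandon the platform and it earns nothing thereafter.
- **(A2)** Every applicant accepts spot terms, and a spot server does not quit. An applicant accepts the policy's terms only if he is publicly admitted.

The following moves keep the record consistent with the policy, and so go unpunished.

- **(H1)** Hire an admitted applicant on spot terms instead of the policy's terms.
- **(H2)** Leave an applicant off the record. The platform either turns him away, or hires him on spot terms and dismisses an incumbent at the same instant.
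- **(H3)** When a position held by a spot server is due to be vacated, keep him and dismiss another incumbent instead.

In (H2) and (H3), the spot server takes over the position of the dismissed incumbent.

**Definition 1.** A policy satisfying (Budget) and (DIR) is *credible* if no strategy built from (H1)–(H3) and visible deviations gives the platform a higher value. We write $J^*$ for the supremum of the values of credible policies.

**Model Discussion.** We do not impose (Budget) on deviations, and little depends on this choice. The upper bound uses only deviations with a single spot server, so it needs only that the platform can find one wage. The policies we construct resist all deviations, affordable or not. Our results therefore hold under any intermediate restriction.

Abandonment in (A1) is the familiar outcome in which neither side of the market shows up. It is the harshest possible sanction, so the upper bound also holds under milder ones. If all pay were public, this sanction would enforce EC's policy, because the platform's continuation profit is never negative.

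## 4. The Limits of Credible Growth

We first identify when debts can exist.

**Lemma 1.** *Under a credible policy, almost surely:*

*(i) every server's debt is zero when he joins;*

*(ii) whenever an applicant is turned away or a server leaves, the debt to every remaining server is zero.*

Thus the platform can borrow only during a *sprint*, a period in which it admits everyone and nobody leaves. Define
$$\alpha_k=\prod_{\ell<k}\frac{m_\ell}{r+m_\ell},\qquad \omega_k=\frac{\alpha_k}{r+m_k},\qquad A_T=\sum_{k<T}\omega_kR_k,\qquad \bar R_T=\max_{k\le T}R_k .$$
In a sprint from size zero, $\alpha_k$ is the expected discount factor on reaching size $k$, and $\omega_k$ is the expected discounted time spent there. The *area* $A_T$ is the surplus generated before size $T$ is reached. Note that $A_0=A_1=0$.

A *plan* is a random size $T\in\{0,\dots,N\}$, independent of arrivals. The platform sprints until it reaches $T$, and public lotteries reveal at each size whether it stops there. It then shrinks to the best size it has seen and stays there, collecting the *prize* $\bar R_T/r$. Consider the following linear program in the distribution of $T$:
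$$\bar J=\max_T\ \mathbb E\Big[A_T+\alpha_T\frac{\bar R_T}{r}\Big]\quad\text{subject to}\quad \mathbb E\big[(A_T-A_k)\mathbf 1\{T>k\}\big]\ge0\quad\text{for all }k. \tag{Area}$$
The constraint says that the remainder of the sprint must always pay for itself. The prize appears in the objective but not in the constraint.

**Theorem 1.** *In every market, $J^*\le\bar J$. If $T^*$ is the largest maximizer of $A_T$, no credible policy operates with $T^*$ or more servers for a positive length of time. In particular, if $A_T<0$ for all $T\ge2$, the platform cannot launch.*

For comparison, EC's Theorem 1 gives the value with commitment:
$$J^C=\max_T\ \{A_T+\alpha_TR_T/r\}.$$
A platform with unlimited funds earns $J^C$ without promising anything, by paying spot terms throughout. Hence $J^C-J^*$ is the value of capital.

## 5. Optimal Growth Trajectory

We now show that (Area) captures the entire first-order cost of credibility. Consider markets indexed by $n$, with $r$ and $c$ fixed and
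$$Y_k=n\,y(k/n),\qquad m_k=n\,\mu(k/n)\ \ (k<N),\qquad N=n\bar x .$$
Here $y$ is continuous, bounded and nondecreasing with $y(0)=0$, the function $\mu$ is continuous and positive, and $\bar x$ is an integer larger than $\sup y/c$. Put
$$\rho(x)=y(x)-cx,\qquad a(x)=\exp\Big(-\int_0^x\frac{r\,du}{\mu(u)}\Big),\qquad \mathcal A(x)=\int_0^x\frac{a(u)\rho(u)}{\mu(u)}\,du .$$

**Assumption 1.** The function $\mathcal A$ has a unique maximizer $x^*$ on $[0,\bar x]$. If $x^*>0$, then $\rho>0$ on some interval $(x_-,x^*)$.

This excludes only ties and infinitely many zeros of $\rho$ just below $x^*$. The surplus curve may have any number of peaks and valleys.

**Theorem 2 (Area law).** *Under Assumption 1,*
$$0\le \bar J-J^*=o(n)\qquad\text{as }n\to\infty .$$

A plain sprint need not be credible, because a replacement looks exactly like a slow spell of arrivals. The proof combines a test for credibility, a compensation scheme and a system of reviews.

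### 5.1 A Local Test for Credibility

Let $G_t=\mathbb E_t\int_t^\infty e^{-r(s-t)}R_{S_s}\,ds$ be the surplus-to-go. Write $G'$ and $U_i'$ for the values that would prevail just after an admission at time $t$, before any lottery.

Call a policy *regular* if it has three properties. Between admissions, its only public event is a permanent shutdown, at a bounded hazard rate. Other lotteries and departures occur only at the start or right after admissions. Finally, $G$ and the $U_i$ are absolutely continuous between events.

**Definition 2.** A regular policy satisfying (Budget) and (DIR) is *safe* if newcomers have zero debt, all debts are zero whenever a server leaves or an applicant would be turned away, and
$$G'-G\ \ge\ \max_jU_j'+\sum_i(U_i'-U_i)^+ \tag{Test}$$
whenever an applicant would be admitted. The indices range over incumbents, and an empty maximum is zero.

**Lemma 2.** *A safe policy is credible, and its value is $G_0$.*

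A platform that has already replaced some creditors faces different incentives from an honest one. The sum in (Test) covers the worst possible set of earlier replacements, so the test involves only public quantities.

### 5.2 Seniority-Based Compensation

Write $R^+$ and $R^-$ for the positive and negative parts of $R$. Given a plan, let $o_k=\omega_k\Pr(T>k)$. Suppose that, for some $\gamma\ge0$,
$$\sum_{\ell\ge k}o_\ell\big(R_\ell^+-(1+\gamma)R_\ell^-\big)\ge0\qquad\text{for all }k. \tag{1}$$
For $\gamma=0$ this is the constraint in (Area). There are then numbers $\psi(j,\ell)\ge0$, for $j<\ell$, with
$$\sum_\ell\psi(j,\ell)=(1+\gamma)\,o_jR_j^-,\qquad \sum_j\psi(j,\ell)\le o_\ell R_\ell^+ .$$
To find them, take the deficit sizes $j$ in decreasing order and cover each from unused surplus at larger sizes. Condition (1) says that enough remains.

A *full note of vintage $j$* pays its holder at rate $\psi(j,\ell)/(j\,o_\ell)$ while the sprint is at size $\ell$. It expires when the sprint ends. Servers are paid as follows.

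- At a size $j$ with $R_j<0$, revenue is split equally. At the next admission, each of the $j$ incumbents receives the fraction of a full note of vintage $j$ that is then worth exactly $R_j^-/(jm_j)$.
- At a size with nonnegative surplus, each server receives $c$ plus the payments on his notes.

Earlier servers hold more vintages, so pay increases with seniority.

**Lemma 3.** *Suppose the sprint may also be cut short by public events that do not depend on pay. Suppose these events leave each full note, at issue, with at least a fraction $1/(1+\gamma)$ of the value it would otherwise have. Then the fractions issued are at most one, (Budget) holds, and each server's debt equals the value of his notes. In particular, (DIR) holds and newcomers have zero debt.*

This already solves the problem when arrivals cannot be concealed.

**Proposition 1.** *If arrivals are part of the public record, then $J^*=\bar J$ in every finite market.*

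### 5.3 Reviews

When arrivals are private, each admission must raise the surplus-to-go by enough to pass (Test). A constant threat of shutdown can provide such an incentive, but it wastes a fixed share of the surplus. We instead divide the sprint into blocks of about $\sqrt n$ admissions and review the duration of each block. A slow block carries a small risk of shutdown. A fast block carries a small chance that all notes are cancelled and the platform continues free of debt. From any history, the total probability of these events tends to zero, so a small premium $\gamma$ covers them.

The reward for a fast block must itself be a credible continuation, and it must be better than the policy it replaces. This is circular, because the continuation needs rewards of its own. We break the circle by showing that a debt-free platform needs no reviews during its next $\delta n$ admissions, for a fixed $\delta>0$. The construction then closes after a number of rounds that does not depend on $n$.

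## 6. Benchmark Analysis

### 6.1 Commitment

Consider the standard chicken-and-egg shape. Suppose $\rho$ is negative on $(0,x_0)$, positive on $(x_0,x_1)$ and negative beyond $x_1$. Suppose also that it is strictly increasing on $[x_0,x_S]$ and strictly decreasing on $[x_S,x_1]$, so that $x_S$ is the efficient size. Let
$$v^C=\mathcal A(x_S)+a(x_S)\rho(x_S)/r,$$
and assume $v^C>0$. Then $J^C/n\to v^C$.

**Corollary 1.** *In this setting:*

*(i) (First best.) If $\mathcal A(x_S)\ge0$, then $J^*/n\to v^C$.*

*(ii) (Overshooting.) If $\mathcal A(x_S)<0<\mathcal A(x_1)$, let $\hat x\in(x_S,x_1)$ solve $\mathcal A(\hat x)=0$. Then $J^*/n\to a(\hat x)\rho(x_S)/r<v^C$. This limit is achieved by sprinting to about $n\hat x$ and shrinking to about $nx_S$. Every credible policy that launches reaches size $n\hat x-o(n)$ with positive probability.*

*(iii) (No launch.) If $\mathcal A(x_1)<0$, then $J^*=0$ for all large $n$.*

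In case (ii), the platform hires servers it does not want, because it must keep hiring until its debts are repaid. "Get big fast" followed by layoffs is then the behavior of a platform without capital.

Making $\mu$ large enough on $(x_0,x_1)$ pushes $\mathcal A(x_1)$ toward $\mathcal A(x_0)<0$. Faster recruitment at profitable sizes therefore moves any such platform into case (iii), although it can only raise $J^C$.

**Example 1.** Take $c=1$, constant $\mu$ and $y(x)=\Lambda\min\{x^\xi,1\}$ with $\xi>1$. This is the demand family in EC's sensitivity analysis, and $\Lambda$ is the ratio of revenue to payroll at saturation. As $r\to0$ the regimes are as follows.

| Range of $\Lambda$ | With commitment | Without commitment |
|---|---|---|
| $1<\Lambda<\frac{2\xi}{\xi+1}$ | first best | no launch |
| $\frac{2\xi}{\xi+1}<\Lambda<\frac{\xi+1}{2}$ | first best | overshooting |
| $\Lambda>\frac{\xi+1}{2}$ | first best | first best |

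Theorem 1 also applies directly to EC's finite instance $Y_k=150\min\{(k/100)^4,1\}$, with $c=1$, $m_k=1$ and $r=0.01$. Here $J^C\approx525$. The surplus $R_k$ is negative for $1\le k\le87$, positive for $88\le k\le149$ and nonpositive afterward, and $\sum_{k\le150}R_k\approx-749.5$. The weights $\omega_k$ decrease, so $A_T<0$ for all $T\ge2$, and $J^*=0$. $\Box$

### 6.2 Market Clearing

EC recover the static market-clearing solution by letting applicants arrive arbitrarily fast. Early losses then vanish, but so does the time available to repay them.

**Proposition 2.** *Fix $N$, $Y$, $c$ and $r$, and let $m_k=M\hat m_k$. Suppose $\hat A_T=\sum_{k<T}R_k/\hat m_k$ has a unique maximizer $T^\circ$ on $\{1,\dots,N\}$. As $M\to\infty$,*
$$J^*\to\bar R_{T^\circ}/r,\qquad\text{whereas}\qquad J^C\to\bar R_N/r .$$

When $\hat m_k$ is constant, $\hat A_T$ has the sign of $\frac1T\sum_{k<T}R_k$. This average is the platform's Shapley value in a game with $T-1$ servers, the quantity that arises from bargaining in Stole and Zwiebel (1996). Here it decides whether a launch is possible, although there is no bargaining and servers earn no rents.

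## 7. Extension: Private Strategies and Retained Earnings

The impossibility of launching does not depend on public policies or on the absence of savings. Allow admissions, departures and pay to depend on the platform's private information, so that hidden replacements may occur in equilibrium. Replace (DIR) by the weaker requirement that each server break even on average at entry. Replace (Budget) by
$$\int_0^te^{-rs}\Big(Y_{S_s}-\sum_iP_i(s)\Big)ds\ge0\qquad\text{for all }t.$$

**Proposition 3.** *If $A_T<0$ for all $T\ge2$, then no credible policy in this larger class employs a server for a positive length of time.*

## 8. Conclusion

Deferred pay can replace capital only to the extent that growth pays for itself before it stops. The area law gives this limit for general demand and supply curves, and it is attained both in large markets and under fast recruitment. It also shows what transparency is worth. Publishing pay restores the commitment value, while publishing arrivals alone yields only $\bar J$.

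We have not determined $J^*$ exactly in a fixed finite market with private arrivals. Nor have we found the optimal policy when the headcount is also hidden, although Theorem 1 still bounds its value. Exogenous churn and competition between platforms are natural next steps.

## Appendix A. Proofs

Unless primed, values at time $t$ are taken after all events at $t$. A departed server has zero debt. We write $D_t=\sum_iU_i(t)$ for the total debt and $J_t$ for the platform's profit-to-go under the policy. If all newcomers have zero debt, then $J_t=G_t-D_t$, and (Budget) gives $J_t\ge0$.

### A.1 Proof of Lemma 1

Fix $i$, and let $\sigma_i$ be the admission time of server $i$. Consider the following deviation. Hire server $i$ on spot terms. At $e_i$, if other servers remain, let him take over the position with the largest debt.

The public record is unchanged, so nobody else reacts. The platform pays $c$ instead of the promised pay in the two positions concerned, and gains
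$$\mathbb E\big[e^{-r\sigma_i}U_i(\sigma_i)\big]+\mathbb E\big[e^{-re_i}\max_jU_j(e_i)\big].$$
Both terms are nonnegative by (DIR), so credibility forces both to vanish. This proves (i), and it proves (ii) for departures.

Next, use the $i$-th applicant whom the policy turns away to replace the server with the largest debt. The gain is the expected discounted value of that debt, which must again vanish. The platform's private knowledge of past arrivals does not change these expectations, because future arrivals depend only on the headcount. $\Box$

### A.2 Proof of Theorem 1

Fix a credible policy. Let $\bar S_t$ be the largest headcount up to time $t$, counting each applicant as present at the moment he arrives. Let $t_k$ be the first time that $\bar S$ reaches $k$, and put
$$\chi_k=\mathbb E\,e^{-rt_k},\qquad o_k=\mathbb E\int_0^\infty e^{-rt}\mathbf 1\{S_t=\bar S_t=k\}\,dt,\qquad q_k=o_k/\omega_k,\qquad q_{-1}=1 .$$

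**Step 1: the $q_k$ are nonincreasing.** The process $\bar S$ moves from $k$ to $k+1$ exactly when an applicant arrives while $S=\bar S=k$. Hence $\chi_{k+1}=m_ko_k$, which gives $\chi_k=\alpha_kq_{k-1}$. The expected discounted time with $\bar S=k$ is $(\chi_k-\chi_{k+1})/r$. Therefore
$$\mathbb E\int_0^\infty e^{-rt}\mathbf 1\{S_t<\bar S_t=k\}\,dt=\frac{\chi_k-\chi_{k+1}}r-o_k=\frac{\alpha_k(q_{k-1}-q_k)}r . \tag{2}$$
The left side is nonnegative, so $q_k\le q_{k-1}$.

**Step 2: the constraints hold.** Fix $k$. The set $\{t:S_t=\bar S_t\ge k\}$ is a union of disjoint intervals $[\sigma,\tau)$ whose endpoints are stopping times for the platform. Each interval starts at time zero or at an admission. It ends, if at all, with a departure or with an applicant being turned away.

Over such an interval, the expected discounted excess pay $\sum_i(P_i-c)$ equals the expected discounted debts at $\sigma$, plus those of newcomers at entry, minus the debts at $\tau$. The debts at $\tau$ vanish by Lemma 1, and the other terms are nonnegative. By (Budget), excess pay is at most $R_{S_t}$. Summing over the intervals gives
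$$\sum_{\ell\ge k}o_\ell R_\ell\ge0 .$$
Taking $k=N$ gives $q_N=0$. Hence $q_k=\Pr(T>k)$ for some plan $T$. The displayed sum equals $\mathbb E[(A_T-A_k)\mathbf 1\{T>k\}]$, so this plan is feasible in (Area).

**Step 3: the objective.** The platform's value is at most the total surplus, and $R_{S_t}\le\bar R_k$ whenever $\bar S_t=k$. By (2), the value is at most
$$\sum_k\Big(o_kR_k+\alpha_k\Pr(T=k)\frac{\bar R_k}r\Big)=\mathbb E\Big[A_T+\alpha_T\frac{\bar R_T}r\Big]\le\bar J .$$

Finally, $A_T<A_{T^*}$ for all $T>T^*$. The constraint at $k=T^*$ therefore forces $T\le T^*$ in every feasible plan. Thus $o_{T^*}=0$ and $\chi_{T^*+1}=0$, so no time is spent at size $T^*$ or above. If $A_T<0$ for all $T\ge2$, then $T^*=1$. $\Box$

### A.3 Proof of Lemma 2

Fix any strategy of the platform. Let $I_t$ be the set of positions that its deviations have filled with spot servers. Define
$$\Phi_t=G_t-\sum_{i\notin I_t}U_i(t),$$
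where $G$ and $U_i$ are the policy's values at the current public record. Then $\Phi_t\ge J_t\ge0$. The platform's actual cash flow is $R_{S_t}-\sum_{i\notin I_t}(P_i-c)$. Let $Q_t$ be its discounted cash flow up to time $t$, plus $e^{-rt}\Phi_t$.

By the definitions of $G$ and $U_i$, the process $Q$ has zero drift if $I$ is held fixed and applicants are handled as the policy prescribes. We check that no move raises the drift.

Moves (H1) and (H3) add only positions with zero debt to $I$. So does (H2) when the policy would turn the applicant away. These moves leave $\Phi$ unchanged. A visible deviation replaces $\Phi$ by zero, which does not raise it.

It remains to consider (H2) when the policy would admit. An admission changes $\Phi$ in expectation by
$$G'-G-\sum_{i\notin I}(U_i'-U_i).$$
Concealment changes it by $0$, or by $U_j$ if a server $j\notin I$ is replaced. By (Test), the displayed quantity is nonnegative. It is also at least $U_j$, because
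$$U_j+\sum_{i\notin I}(U_i'-U_i)=U_j'+\sum_{i\notin I,\ i\ne j}(U_i'-U_i)\le G'-G .$$

Hence $Q$ is a bounded supermartingale, and the strategy earns at most $\Phi_0=G_0$. Following the policy earns $J_0=G_0$. $\Box$

### A.4 Proofs of Lemma 3 and Proposition 1

Under the plan, the expected discount factor at the admission that ends size $j$, counted as zero if that admission never occurs, is $m_jo_j$. A full note of vintage $j$ is therefore worth, at issue,
$$\sum_\ell\frac{o_\ell}{m_jo_j}\cdot\frac{\psi(j,\ell)}{j\,o_\ell}=(1+\gamma)\frac{R_j^-}{jm_j}.$$
With the additional public events it is worth at least $R_j^-/(jm_j)$, so the fraction issued is at most one.

Each vintage $j$ has $j$ holders. Total note payments at size $\ell$ are thus at most $\sum_j\psi(j,\ell)/o_\ell\le R_\ell^+$, which gives (Budget).

At a deficit size $j$, each server is underpaid at rate $R_j^-/j$. He also receives, at rate $m_j$, a note worth $R_j^-/(jm_j)$. These flows cancel in expectation. His debt is therefore the value of the notes he already holds. This proves Lemma 3.

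For Proposition 1, the deviations in Lemma 1 remain undetectable when arrivals are public, so $J^*\le\bar J$. Conversely, run an optimal plan with notes and $\gamma=0$. The proof of Lemma 2 used (Test) only against concealed arrivals, which are now impossible. The policy is therefore credible, and its value is $\bar J$. $\Box$

### A.5 Proof of Theorem 2

Let $\bar\rho(x)=\max_{u\le x}\rho(u)$. Uniformly in $k$,
$$\alpha_k-a(k/n)\to0,\qquad A_k/n-\mathcal A(k/n)\to0,\qquad \bar R_k/n-\bar\rho(k/n)\to0 .$$
Hence $T^*/n\to x^*$. If $x^*=0$, then $\bar J=o(n)$ and we are done. Assume $x^*>0$.

Let $\mu_-$ and $\mu_+$ be the minimum and maximum of $\mu$ on $[0,\bar x]$. Then $\alpha_k\ge\underline\alpha:=e^{-r\bar x/\mu_-}$. Also $|R_k|/m_k\le L$ for all $k<N$, for some constant $L$, and every surplus-to-go is $O(n)$.

Put $b=\lfloor\sqrt n\rfloor$. Multiples of $b$ are called *boundaries*, and the $b$ admissions between consecutive boundaries form a *block*. All estimates below are uniform over sizes and histories.

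**Step 1: a plan with slack.** Fix $\varepsilon\in(0,1)$ and $x'\in(x_-,x^*)$, and let
$$\Delta=\mathcal A(x^*)-\max_{[0,x']}\mathcal A>0 .$$
Choose $x''\in(x',x^*)$ so that, on $[x'',x^*]$, the function $\mathcal A$ varies by at most $\varepsilon\Delta/4$ and the function $\mathcal A+a\bar\rho/r$ varies by at most $\varepsilon$. Let $\bar T$ be the last boundary not exceeding $nx''$.

Let $T^0\le T^*$ be optimal in (Area). Define a plan $T$ that equals $\bar T$ with probability $\varepsilon$ and equals $\min\{\bar T,\,b\lfloor T^0/b\rfloor\}$ otherwise. Its objective value is at least $\bar J-O(\varepsilon)n-o(n)$, where the constant in $O(\varepsilon)$ depends only on the primitives.

For $k\le nx'$, feasibility of $T^0$ gives, for large $n$,
$$\sum_{\ell\ge k}o_\ell R_\ell=\mathbb E[A_{\max\{T,k\}}]-A_k\ \ge\ \varepsilon\cdot\frac{3\Delta}4n-\frac{\varepsilon\Delta}4n-o(n)\ \ge\ \frac{\varepsilon\Delta}3n .$$
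There are no deficit sizes between $nx'$ and $\bar T$, and $\sum_\ell o_\ell R_\ell^-\le c\bar xn/r$. Hence (1) holds for some $\gamma\in(0,1]$ that does not depend on $n$.

We record two constants. First, since $\rho(x'')>0$, there is $\kappa>0$ such that
$$\varepsilon\,\alpha_{\bar T}\bar R_{\bar T}/r\ge\kappa n . \tag{3}$$
Second, at any point of the sprint after its issue, a full note of vintage $j$ is worth at most
$$\frac{(1+\gamma)\,o_jR_j^-}{j\,\varepsilon\,\underline\alpha}\le\frac Bn,\qquad\text{where } B=\frac{2c}{\varepsilon\,\underline\alpha\,\mu_-}. \tag{4}$$
Cutting the sprint short can only lower this value.

Let $w(\cdot)$ be the modulus of continuity of $\rho$ on $[0,\bar x]$. Choose $\delta>0$ and $K>0$ such that
$$w(2\delta)+2\delta B\mu_+\le r\kappa/3,\qquad K\kappa/3\ge3L+B\bar x . \tag{5}$$

**Step 2: the induction.** Call $v$ *attainable at $k$* if some safe policy starting with $k$ debt-free servers has surplus exactly $v$. The prize $\bar R_k/r$ is attainable at $k$: shrink to the best size, pay $c$ and turn everyone away. If $v\ge0$ is attainable, so is every value in $[0,v]$, by an initial shutdown lottery.

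For a boundary $k\le\bar T$ and $\theta\in[\frac12,1]$, define
$$g_k(\theta)=\frac1{\alpha_k}\,\mathbb E\Big[A_T-A_k+\theta\,\alpha_T\frac{\bar R_T}r\ \Big|\ T\ge k\Big].$$
This is the surplus-to-go of the plan on reaching $k$, if each prize is scaled by $\theta$. By (1) and (3),
$$g_k(\theta)\ge\theta\kappa n,\qquad g_k(\theta')-g_k(\theta)\ge(\theta'-\theta)\kappa n\quad\text{for }\theta'>\theta . \tag{6}$$

*Claim.* For every integer $u\ge0$, every $\theta\in[\frac12,1)$ and all large $n$, the value $g_k(\theta)$ is attainable at every boundary $k\in[\bar T-u\delta n,\bar T]$.

The Claim implies the theorem. With $u=\lceil\bar x/\delta\rceil$, Lemma 2 gives $J^*\ge g_0(\theta)\ge\theta g_0(1)$. Now let $n\to\infty$, then $\theta\to1$ and $\varepsilon\to0$.

The Claim holds for $u=0$ because $g_{\bar T}(\theta)=\theta\bar R_{\bar T}/r$. Assume it for $u$, fix $\theta$, and take a boundary $k$ with
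$$\bar T-(u+1)\delta n\le k<\bar T-u\delta n .$$
Let $k_1$ be the first boundary at or above $\bar T-u\delta n$. Call the sizes $k,\dots,k_1-1$ the *window*. For large $n$ it contains at most $2\delta n$ sizes.

**Step 3: a window without deficits.** Suppose $R_j\ge0$ throughout the window. Put $v_{k_1}=g_{k_1}(\theta)$ and, going backward,
$$v_j=\max\Big\{\frac{\bar R_j}r,\ \frac{R_j+m_jv_{j+1}}{r+m_j}\Big\}.$$
Each $v_j$ is attainable at $j$. This is clear if the first term is the maximum. Otherwise $v_j>R_j/r$, and since $v_j$ is an average of $R_j/r$ and $v_{j+1}$, we have $v_{j+1}>v_j$. Paying $c$, admitting the next applicant and continuing with $v_{j+1}$ then passes (Test), as there are no debts.

The recursion optimizes over stopping rules in the window, and the plan supplies one such rule. Hence $v_k\ge g_k(\theta)$, so $g_k(\theta)$ is attainable.

**Step 4: the policy for a window with a deficit.** Now suppose $R_j<0$ somewhere in the window. Then $R_j^+\le n\,w(2\delta)$ throughout it. Choose $\theta<\theta_1<\theta_2<1$, and put
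$$\zeta=(\theta_2-\theta_1)\kappa/2,\qquad \nu=K/n .$$

Follow the plan from $k$, conditional on $T\ge k$, and pay with notes. When the plan stops, shut down with probability $1-\theta_1$ and otherwise collect the prize.

Review every block that starts at or after $k_1$. In such a block, let the *score* $Z$ be the integral of $m_{S_t}$ since the block began. The score is public. Its increments between admissions are independent exponential variables with mean one. Let $C$ be the surplus from continuing the sprint at the end of the block, evaluated before the plan's stopping lottery. It depends only on later blocks, so it is defined by backward induction. The review has two rules.

- While $Z>b$, the platform shuts down at hazard rate $\nu\,m_{S_t}$.
- If the block ends with $Z<b$, then with probability
$$h(Z)=\frac C{\zeta n}\big(e^{\nu(b-Z)}-1\big)$$
all notes are cancelled, and a safe policy with surplus $C+\zeta n$ begins.

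Call either event an *exit*. The probability of no shutdown up to score $z$ is $s(z)=e^{-\nu(z-b)^+}$. The rules are chosen so that, for every final score $Z$, the expected surplus from the end of the block, weighted by $s(Z)$, is
$$C\,e^{-\nu(Z-b)} . \tag{7}$$

**Step 5: the policy is well defined.** Since $C=O(n)$ and $\nu b\to0$, we have $h(Z)=O(\nu)(b-Z)^+$. In particular $h\le1$ for large $n$.

From any history, the probability of an exit in the current block is $O(\nu b)$. In a block not yet begun, it is $O(\nu\,\mathbb E|Z-b|)=O(\sqrt b/n)$, because the final score has mean and variance $b$. There are $O(n/b)$ blocks. Hence, from any history,
$$\Pr(\text{an exit occurs})=O(n^{-1/4}). \tag{8}$$

Run the policy and the unreviewed plan on the same arrivals and stopping lotteries. They coincide until an exit. So if all blocks after a boundary $k'$ are well defined, the surplus from continuing at $k'$ is $g_{k'}(\theta_1)+O(n^{3/4})$. By (6), for large $n$ this value $C$ satisfies
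$$0\le C\quad\text{and}\quad C+\zeta n\le g_{k'}(\theta_2).$$
Reviewed blocks end at boundaries $k'\ge k_1$, where the induction hypothesis applies. Thus $C+\zeta n$ is attainable there. By backward induction over blocks, all reviews are well defined. The policy's surplus is $g_k(\theta_1)+O(n^{3/4})$, which exceeds $g_k(\theta)$ for large $n$.

We next check that the notes can be issued. Without reviews, the expected discounted time at a later size $\ell<\bar T$ is at least $\varepsilon\underline\alpha/(r+m_\ell)$. The time spent at $\ell$ has second moment at most $2/m_\ell^2$. By (8) and the Cauchy–Schwarz inequality, exits reduce its discounted expectation by $O(n^{-1/8})/m_\ell$. Every full note thus keeps a fraction $1-O(n^{-1/8})$ of its value, and Lemma 3 applies for large $n$.

Finally, the platform's cash flow is never negative and includes the scaled prize at $\bar T$. By (3) and (8), at every point of the sprint,
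$$J=G-D\ge\theta_1\kappa n-O(n^{3/4})\ge\kappa n/3 . \tag{9}$$

**Step 6: the policy is safe.** The policy is regular. During the sprint nobody is turned away and nobody leaves. All notes expire when it ends, and every continuation is safe. It remains to verify (Test) at each size $j$ of the sprint.

*In the window.* Values are constant between admissions, so $G'-G=(rG-R_j)/m_j$. An outstanding note of value $X$ satisfies $(r+m_j)X\ge m_jX'$, so $X'-X\le rX/m_j$. Newly issued notes are worth $R_j^-/m_j$ in total. Therefore, by (9) and (5),
$$G'-G-\sum_i(U_i'-U_i)^+\ \ge\ \frac{rG-R_j-rD-R_j^-}{m_j}=\frac{rJ-R_j^+}{m_j}\ \ge\ 2\delta B .$$
Each server holds at most $2\delta n$ notes, so $U_i'\le2\delta B$ by (4). This proves (Test).

*In a reviewed block.* Let the score be $Z$, and put $\iota=r/m_j+\nu$. Compare an admission now with waiting for the next one. Waiting takes time $\mathcal E/m_j$ and adds $\mathcal E$ to the score, where $\mathcal E$ is exponential with mean one. Note that
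$$\mathbb E\,e^{-\iota\mathcal E}=\frac1{1+\iota}.$$

Fix all later waiting times. The extra score multiplies the probability of avoiding shutdown up to any later point by a factor between $e^{-\nu\mathcal E}$ and $1$. It also weakly lowers the probability of cancellation, and it does not affect later blocks. Hence each outstanding note satisfies $X\ge X'/(1+\iota)$. Adding the newly issued notes,
$$\sum_i(U_i'-U_i)^+\le\iota D+L . \tag{10}$$

Write $G=F+\Gamma$, where $F$ is the surplus generated in the rest of the block and $\Gamma$ is the surplus from its end onward. If the block ends at the boundary $k'$, then (7) gives
$$\Gamma=\frac{C\,e^{-\nu(Z-b)}}{s(Z)}\prod_{\ell=j}^{k'-1}\Big(1+\frac r{m_\ell}+\nu\Big)^{-1}.$$
Thus $\Gamma'-\Gamma=\iota\Gamma$.

The expected discounted time at each size $\ell$ of the block is at most $1/m_\ell$, so $|F|\le bL$. An admission removes the time at size $j$. By the comparison above, it multiplies the expected discounted time at each later size of the block by a factor in $[1,1+\iota]$. Hence $|F'-F|\le L(1+b\iota)$. Since $b\iota\to0$, for large $n$,
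$$G'-G=\iota(G-F)+(F'-F)\ge\iota G-2L .$$
Combining this with (10), (9) and (5),
$$G'-G-\sum_i(U_i'-U_i)^+\ \ge\ \iota J-3L\ \ge\ K\kappa/3-3L\ \ge\ B\bar x .$$
Each server holds at most $n\bar x$ notes, so $U_i'\le B\bar x$ by (4). This proves (Test), the Claim and the theorem. $\Box$

### A.6 Proof of Corollary 1

In cases (i) and (ii), Assumption 1 holds with $x^*=x_1$, so it suffices to find the limit of $\bar J/n$. In case (i), put $\hat x=x_S$.

For any $x\in(\hat x,x_1)$, the deterministic plan $T=\lfloor nx\rfloor$ is feasible for large $n$. Indeed, $A_k\le0<A_T$ for $k\le nx_0$, and $R_k>0$ for $nx_0<k<T$. Letting $x$ decrease to $\hat x$ gives
$$\liminf\bar J/n\ge\mathcal A(\hat x)+a(\hat x)\rho(x_S)/r .$$

For the upper bound, choose $\beta\ge0$ with $(1+\beta)\rho(\hat x)=\rho(x_S)$, so that $\beta=0$ in case (i). Every feasible plan has $\mathbb E A_T\ge0$. Hence
$$\limsup\bar J/n\le\max_x\mathcal L(x),\qquad\text{where }\mathcal L=(1+\beta)\mathcal A+a\bar\rho/r .$$
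We have $\mathcal L\le0$ on $[0,x_0]$, and
$$d\mathcal L=\frac a\mu\big((1+\beta)\rho-\bar\rho\big)\,dx+\frac ar\,d\bar\rho .$$
So $\mathcal L$ increases on $[x_0,\hat x]$ and decreases afterward. Its maximum is $\mathcal L(\hat x)>0$. This equals the lower bound, because $\beta\mathcal A(\hat x)=0$.

In case (ii), the limit is below $v^C$ because $\mathcal A+a\bar\rho/r$ is strictly decreasing beyond $x_S$. Moreover, for any $x<\hat x$ and large $n$, we have $A_T<0$ for $2\le T\le nx$. A policy that launches generates in A.2 a plan with $\Pr(T\ge2)>0$. Since $\mathbb EA_T\ge0$, that plan has $\Pr(T>nx)>0$, and so the headcount reaches $nx-1$ with positive probability.

In case (iii), $A_T<0$ for $2\le T\le nx_0$ because all nonzero terms are negative. For larger $T$ the same holds when $n$ is large, because $\mathcal A$ is bounded away from zero and negative on $[x_0,\bar x]$. Now apply Theorem 1. $\Box$

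### A.7 Proof of Proposition 2

As $M\to\infty$ we have $MA_T\to\hat A_T$ and $\alpha_T\to1$. This gives the limit of $J^C$. It also gives $T^*=T^\circ$ for large $M$, so $\limsup J^*\le\bar R_{T^\circ}/r$ by Theorem 1.

Suppose $\bar R_{T^\circ}>0$, since otherwise we are done. Use the deterministic plan $T=T^\circ$ with notes, and shut down at a constant hazard rate $\eta$ during the sprint. Since $\hat A_{T^\circ}>\hat A_k$ for all $k<T^\circ$, condition (1) holds for a fixed $\gamma>0$ and all large $M$. For fixed $\eta$, the hazard changes note values by a factor $1-O(1/M)$, so Lemma 3 applies. All debts are $O(1/M)$, with a constant that does not depend on $\eta$. Throughout the sprint, $J\to\bar R_{T^\circ}/r$.

The calculation for the window in A.5, with $r+\eta$ in place of $r$, shows that (Test) holds at size $j$ if
$$(r+\eta)J-R_j^+\ge m_j\max_iU_i' .$$
The right side is bounded independently of $\eta$ and $M$. The inequality therefore holds for a large fixed $\eta$ and all large $M$. Lemma 2 completes the proof. $\Box$

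### A.8 Proof of Proposition 3

Define debts conditionally on the platform's information. They may now be negative. The platform can hire server $i$ on spot terms exactly when his debt at entry is positive, and otherwise behave as before. Credibility implies that this debt is almost surely nonpositive. Since he breaks even on average, it is zero.

Now apply the deviations of Lemma 1, making a replacement only when the largest debt is positive. They show that all debts are nonpositive whenever a server leaves or an applicant is turned away.

Let $\sigma$ be the first time with $S_\sigma\ge1$, so that $S_\sigma=1$. Let $\tau>\sigma$ be the next time that a server leaves or an applicant is turned away. Expected discounted excess pay on $[\sigma,\tau)$ equals debts at entry minus debts at $\tau$, so it is nonnegative. The budget constraint says that the platform's discounted cash flow on this interval is also nonnegative. Adding the two gives
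$$\sum_{k\ge1}o_kR_k\ge0,\qquad\text{where } o_k=\mathbb E\int_\sigma^\tau e^{-rt}\mathbf 1\{S_t=k\}\,dt .$$

On $[\sigma,\tau)$, size $k+1$ can be entered only by an arrival at size $k$, and it lasts at most until the next arrival. Hence $(r+m_{k+1})o_{k+1}\le m_ko_k$, so $q_k=o_k/\omega_k$ is nonincreasing for $k\ge1$. Put $q_{N+1}=0$ and $A_{N+1}=A_N+\omega_NR_N<0$. Summation by parts gives
$$0\le\sum_{k\ge1}o_kR_k=\sum_{T=2}^{N+1}(q_{T-1}-q_T)A_T .$$
Every $A_T$ in this sum is negative, so $q_1=0$. Hence $\sigma=\infty$ almost surely. $\Box$
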